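# Local-global divisibility by $p^n$ on elliptic curves: a short proof by affine geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Paladino, Ranieri and Viada on local-global divisibility by $p^n$ on elliptic curves. We look for a Galois-fixed point in the affine plane formed by the solutions of $p^nD=P$. In the hardest case, it is the point where the mirrors of a family of reflections meet. The proof uses no cohomology, no induction on $n$, and no classification of the subgroups of $\mathrm{GL}_2(\mathbb F_p)$.

## 1. Introduction

**Theorem 1** (Paladino–Ranieri–Viada [PRV, Theorem 1]). *Let $p$ be a prime and $n\ge1$. Let $E$ be an elliptic curve over a number field $k$ that does not contain $\mathbb Q(\zeta_p+\zeta_p^{-1})$, and suppose that $E(k)$ has no point of order $p$. Then a point $P\in E(k)$ lies in $p^nE(k_v)$ for all but finitely many places $v$ if and only if it lies in $p^nE(k)$.*

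### Previous work

Let $G_n=\mathrm{Gal}(k(E[p^n])/k)$. Dvornicich and Zannier [DZ1] reduced the problem to the vanishing of a group $H^1_{\rm loc}(G_n,E[p^n])$. In [DZ2] they treated curves without a rational $p$-isogeny, under a hypothesis on $k$.

The proof in [PRV] starts from these results and a description of $G_1$. An induction on $n$, with a series of matrix computations, shows that $G_n$ is generated by its diagonal and unitriangular elements. The authors then compute the local cohomology of several subgroups and glue the results.

Later papers give simpler arguments for parts of the theorem.

- Çiperiani and Stix [CS] give a vanishing criterion that requires $E[p]$ and $\mathrm{End}(E[p])$ to have no common composition factor.
- Lawson and Wuthrich [LW] study $H^1(G_n,E[p^n])$ under the stronger hypothesis $k\cap\mathbb Q(\zeta_p)=\mathbb Q$, and obtain a simpler proof over $\mathbb Q$.
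- Gillibert and Ranieri [GR1, §2.1] give a short proof that $H^1_{\rm loc}=0$ when a Sylow $p$-subgroup is normalized by an element of order dividing $p-1$ that fixes no nonzero vector.

Ranieri [Ra, §2] combines [DZ2] and [GR1] with the classification of the subgroups of $\mathrm{PGL}_2(\mathbb F_p)$. This is the simplest route to the full theorem that I know in the literature. However, these tools leave the case

$$G_1=\left\langle\begin{pmatrix}1&1\\0&1\end{pmatrix},\begin{pmatrix}\delta&0\\0&1\end{pmatrix}\right\rangle,\qquad \delta\ne\pm1,\tag{$*$}$$

in which every element has eigenvalue $1$ although $E(k)[p]=0$. For this case [Ra] appeals to [PRV], so the inductive decomposition of $G_n$ is still needed. The recent paper [AP] also builds on that decomposition.

### What is new

The statement of Theorem 1 is unchanged. The proof makes two simplifications.

1. **Case $(*)$ is settled by plane geometry** (§4.3). Mirrors of all slopes pass through one point, and parallel mirrors coincide. These two observations replace the decomposition of $G_n$, the cohomology computations and the gluing in [PRV, §§4–5].
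2. **One trace identity replaces the classification of subgroups** (§3). It shows directly that only $(*)$ and the situation of [GR1] can occur. Homotheties and irreducible images need no separate vanishing theorem.

Lemma 4 and its use in §4.2 are the argument of Gillibert and Ranieri, which we prove in full in affine language. Apart from elementary algebra and the structure of $E[p^n]$, we use only the Weil pairing, Chebotarev's theorem and Burnside's basis theorem.

## 2. Reduction to a fixed point theorem

Put $R=\mathbb Z/p^n\mathbb Z$. An *affine transformation* of $R^2$ is a map $g(x)=Ax+t$ with $A\in\mathrm{GL}_2(R)$ and $t\in R^2$. We call $A$ its *linear part*. We write $\bar g\in\mathrm{GL}_2(\mathbb F_p)$ for $A$ modulo $p$, and use the same notation for groups.

**Theorem 2.** *Let $G$ be a group of affine transformations of $R^2$. Suppose that*

- (i) *every element of $G$ has a fixed point;*
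- (ii) *$\bar G$ fixes no nonzero vector of $\mathbb F_p^2$;*
- (iii) *$\det\bar G\not\subseteq\{\pm1\}$.*

*Then some point of $R^2$ is fixed by all of $G$.*

The affine formulation of such local-global questions is standard; see, for example, [II, §2].

*Proof that Theorem 2 implies Theorem 1.* Global divisibility clearly implies local divisibility. Conversely, suppose that $P\in p^nE(k_v)$ for almost all $v$. Put

$$X=\{D\in E(\bar k):p^nD=P\},\qquad K=k(X),\qquad G=\mathrm{Gal}(K/k).$$

Choose $D_0\in X$ and a basis of $E[p^n]$. This identifies $X=D_0+E[p^n]$ with $R^2$. The formula

$$g(D_0+T)=D_0+gT+(gD_0-D_0)$$

shows that $G$ is a group of affine transformations. Since $E[p^n]/pE[p^n]\cong E[p]$, the matrix $\bar g$ gives the action of $g$ on $E[p]$.

Condition (ii) says that $E(k)[p]=0$. By the Weil pairing, $g(\zeta_p)=\zeta_p^{\det\bar g}$. So (iii) holds, since otherwise $\zeta_p+\zeta_p^{-1}$ would lie in $k$.

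For (i), let $g\in G$. By Chebotarev's theorem, $g$ is the Frobenius element of infinitely many primes $w$ of $K$. Choose such a $w$ above a place $v$ for which $P=p^nD_v$ with $D_v\in E(k_v)$. All $p^{2n}$ solutions of $p^nD=P$ in $E(K_w)$ belong to $X$. Hence $D_v\in X$, and it is fixed by $g\in\mathrm{Gal}(K_w/k_v)$.

Theorem 2 now gives a $G$-fixed point of $X$, that is, a point $D\in E(k)$ with $p^nD=P$. ∎

In §§3–4, $G$ is any group satisfying (i)–(iii). Note that (iii) forces $p\ge5$.

## 3. Two cases modulo $p$

Let $U$ be a Sylow $p$-subgroup of $\bar G$. It has order $1$ or $p$. Recall that a subgroup of order $p$ of $\mathrm{GL}_2(\mathbb F_p)$ fixes a unique line, and consists of all the unipotent matrices fixing that line.

**Lemma 3.** *There is an $r\in\bar G$ that normalizes $U$, satisfies $r^{p-1}=I$, and has one of the following properties.*

- (A) *The matrix $r-I$ is invertible.*
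- (B) *$\bar G=U\langle r\rangle$, and in a suitable basis $e_1,e_2$,*

$$U=\left\langle\begin{pmatrix}1&1\\0&1\end{pmatrix}\right\rangle,\qquad r=\begin{pmatrix}\delta&0\\0&1\end{pmatrix},\qquad\delta\ne\pm1.$$

*Proof.* If $U$ is not normal, then $\bar G$ has two subgroups of order $p$. In a basis taken from their fixed lines, they are the upper and lower unitriangular groups. These generate $\mathrm{SL}_2(\mathbb F_p)$, so (A) holds with $r=-I$. Assume from now on that $U$ is normal.

Suppose that some $g\in\bar G$ with $\det g\ne1$ does not have eigenvalue $1$. If its eigenvalues lie in $\mathbb F_p$, then $g^p$ is diagonalizable with the same eigenvalues, and (A) holds with $r=g^p$. Otherwise its eigenvalues are distinct conjugates $\alpha,\alpha^p\in\mathbb F_{p^2}$, and (A) holds with $r=g^{p+1}=(\det g)I$.

We may therefore assume that $\operatorname{tr}g=1+\det g$ for every $g\in\bar G$ with $\det g\ne1$. Choose $r\in\bar G$ whose determinant $\delta$ generates $\det\bar G$. By (iii), $\delta\ne\pm1$. Let $s\in\bar G$ have determinant $1$. Then $s+s^{-1}=(\operatorname{tr}s)I$, so

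$$2(1+\delta)=\operatorname{tr}(rs)+\operatorname{tr}(rs^{-1})=\operatorname{tr}(s)\operatorname{tr}(r)=\operatorname{tr}(s)(1+\delta).$$

Hence $\operatorname{tr}s=2$, so $s$ is unipotent and lies in $U$. It follows that $\bar G=U\langle r\rangle$.

Let $e_2\neq0$ be a vector fixed by $r$. By (ii), $U$ does not fix $e_2$. So $U$ has order $p$, and its fixed line $\mathbb F_pe_1$ does not contain $e_2$. This line is stable under $r$ because $U$ is normal. Thus (B) holds, and in particular $r^{p-1}=I$. ∎

The use of $g^{p+1}$ above also appears in [GR2, §3].

## 4. Proof of Theorem 2

### 4.1. Common fixed points for pairs of elements

If $p\nmid N$, any points $x_1,\dots,x_N\in R^2$ have a *barycentre* $N^{-1}(x_1+\dots+x_N)$. Affine transformations respect barycentres.

The kernel of $G\to\bar G$ is a $p$-group, so the preimage $H$ of $U$ is a Sylow $p$-subgroup of $G$. Take any lift of $r$ to $G$ and raise it to the power $p^j$, with $j$ large. Since $r^p=r$, we obtain $\rho\in G$ with

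$$\bar\rho=r,\qquad\rho^{p-1}=1,\qquad\rho H\rho^{-1}=H.$$

Call $h\in H$ *good* if $\rho$ normalizes the cyclic group $\langle h\rangle$.

**Lemma 4** (after [GR1, §2.1]). *The good elements generate $H$, and each of them has a fixed point in common with $\rho$.*

*Proof.* We show by induction on $|L|$ that every subgroup $L\le H$ normalized by $\rho$ is generated by good elements. This is clear if $L$ is cyclic. Otherwise the $\mathbb F_p$-vector space $L/L^p[L,L]$ has dimension at least $2$, since by Burnside's basis theorem its dimension is the least number of generators of $L$. As $\rho^{p-1}=1$, this space is a direct sum of lines stable under conjugation by $\rho$. Their preimages are proper subgroups of $L$, are normalized by $\rho$, and together generate $L$. Apply the induction hypothesis to them.

Now let $h$ be good. By (i) it fixes a point $x$. Since $\rho$ normalizes $\langle h\rangle$, the element $h$ fixes each of $x,\rho x,\dots,\rho^{p-2}x$. The barycentre of these points is fixed by both $h$ and $\rho$. ∎

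### 4.2. Case (A): $\rho$ has a single fixed point

Since $r-I$ is invertible, $\rho$ has exactly one fixed point $z$. By Lemma 4, $H$ fixes $z$. The orbit $Gz$ therefore has size prime to $p$, and its barycentre is fixed by $G$.

### 4.3. Case (B): $\rho$ is a reflection

Take a fixed point of $\rho$ as origin, so that $\rho$ is linear. The map $\pi=(p-1)^{-1}\sum_{i=0}^{p-2}\rho^i$ is a projection onto the fixed vectors of $\rho$. It commutes with $\rho$ and reduces to $\operatorname{diag}(0,1)$ modulo $p$. Lift $e_1$ to $\ker\pi$ and $e_2$ to $\operatorname{im}\pi$. The lifts form a basis of $R^2$, in which

$$\rho(x,y)=(\lambda x,y),\qquad\lambda\equiv\delta\pmod p.$$

As $\delta\ne\pm1$, both $\lambda-1$ and $\lambda-\lambda^{-1}$ are units. In particular, the fixed set of $\rho$ is the line $\ell=\{x=0\}$.

Call the lines $g\ell$, for $g\in G$, *mirrors*. By (B), the linear part $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of any $g\in G$ has $a,d\in R^\times$. So $g\ell$ has an equation $x=my+t$ with $m=b/d$. We call $m\in R$ its *slope*.

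**Step 1: mirrors of all slopes pass through one point.**

Since $\bar H=U\ne1$, Lemma 4 gives a good element $u$ with $\bar u\ne I$, and a point $z\in\ell$ fixed by $u$. The linear parts of $u$ and $\rho u\rho^{-1}$ are

$$A=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad A'=\begin{pmatrix}a&\lambda b\\\lambda^{-1}c&d\end{pmatrix}.$$

Here $b$ is a unit, because $\bar u$ is a nontrivial element of $U$. The two matrices commute, because $\rho u\rho^{-1}$ is a power of $u$. The first row of $A'A-AA'=0$ reads

$$(\lambda-\lambda^{-1})\,bc=0,\qquad(\lambda-1)\,b\,(d-a)=0.$$

Hence $c=0$ and $d=a$. The mirror $u^i\ell$ therefore has slope $ib/a$, and it passes through $z$. As $i$ runs through the integers, $ib/a$ runs through all of $R$.

**Step 2: mirrors with the same slope coincide.**

Suppose that $g_1\ell$ and $g_2\ell$ have the same slope, so that they are translates of each other. Then $g=g_2^{-1}g_1$ maps $\ell$ to a translate $\{x=t\}$ of $\ell$. Thus $g$ acts on the first coordinate by $x\mapsto ax+t$, for some unit $a$. The commutator $\rho g\rho^{-1}g^{-1}$ then acts on the first coordinate by

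$$x\longmapsto x+(\lambda-1)t.$$

By (i) this commutator has a fixed point, so $t=0$. Hence $g\ell=\ell$, and $g_1\ell=g_2\ell$.

(This is the classical commutator argument on the affine line; compare [ABCF, Proposition 3.1].)

**Conclusion.** By Steps 1 and 2, every mirror passes through $z$. The mirrors of slopes $0$ and $1$ meet in only one point, so $z$ is the only point lying on all mirrors. Since $G$ permutes the mirrors, it fixes $z$.

This proves Theorem 2, and with it Theorem 1. ∎

## 5. The cohomological form

Theorem 2 also gives [PRV, Theorem 1′]: *under the hypotheses of Theorem 1, $H^1_{\rm loc}(G_n,E[p^n])=0$.*

By definition, a class in this group is represented by a cocycle $Z$ such that, for each $g\in G_n$, we have $Z_g=(g-1)W_g$ for some $W_g\in E[p^n]$. By the cocycle relation, the maps $x\mapsto gx+Z_g$ form a group of affine transformations of $E[p^n]$. The map attached to $g$ fixes $-W_g$, so (i) holds. Conditions (ii) and (iii) hold as in §2. Theorem 2 gives a common fixed point $z$, and then $Z_g=(g-1)(-z)$ for all $g$. So $Z$ is a coboundary.

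## References

[ABCF] G. Ahumada, B. Brighi, N. Chevallier, A. Fruchard, *Fixating group actions*, arXiv:1901.08895.

[AP] J. Alessandrì, L. Paladino, *On the Hasse principle for divisibility in elliptic curves*, arXiv:2511.02078.

[CS] M. Çiperiani, J. Stix, *Weil–Châtelet divisible elements in Tate–Shafarevich groups II: On a question of Cassels*, J. Reine Angew. Math. 700 (2015); arXiv:1308.4528.

[DZ1] R. Dvornicich, U. Zannier, *Local-global divisibility of rational points in some commutative algebraic groups*, Bull. Soc. Math. France 129 (2001), 317–338.

[DZ2] R. Dvornicich, U. Zannier, *On a local-global principle for the divisibility of a rational point by a positive integer*, Bull. London Math. Soc. 39 (2007), 27–34.

[GR1] F. Gillibert, G. Ranieri, *On the local-global divisibility over abelian varieties*, Ann. Inst. Fourier 68 (2018); arXiv:1612.00058.

[GR2] F. Gillibert, G. Ranieri, *On the local-global divisibility over $\mathrm{GL}_2$-type varieties*, arXiv:1703.06235.

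[II] Y. Ishitsuka, T. Ito, *The Hasse principle for finite Galois modules allowing exceptional sets of positive density*, arXiv:1807.09909.

[LW] T. Lawson, C. Wuthrich, *Vanishing of some Galois cohomology groups for elliptic curves*, arXiv:1505.02940.

[PRV] L. Paladino, G. Ranieri, E. Viada, *On local-global divisibility by $p^n$ in elliptic curves*, Bull. London Math. Soc. 44 (2012); arXiv:1104.4762.

[Ra] G. Ranieri, *Counterexamples to the local-global divisibility over elliptic curves*, Ann. Mat. Pura Appl., doi:10.1007/s10231-017-0721-9; arXiv:1705.01880.

Section and theorem numbers refer to the arXiv versions.
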